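\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dl}{\underline{d}}

\begin{document}

\title[Frequent universality and weighted densities]{Frequent universality and weighted densities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ernst and Mouze proved that the frequent universality criterion gives return sets of positive lower density for each of the weights $e^{k/\log^{(s)}(k)}$, where $\log^{(s)}$ is an iterated logarithm. We give a short self-contained proof, based on cutting the integers wherever the accumulated weight doubles. It applies to every non-negative weight with divergent sum whose terms are negligible compared with its partial sums.
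\end{abstract}

\maketitle

\section{Introduction and notations}

Throughout, $\N=\{1,2,\dots\}$. A \emph{weight} is a sequence $(\alpha_k)_{k\geq1}$ of non-negative numbers with divergent sum. We write
\[
\sigma_0=0,\qquad \sigma_n=\alpha_1+\dots+\alpha_n,\qquad \alpha(F)=\sum_{k\in F}\alpha_k\quad(F\subset\N\text{ finite}).
\]
The triangular matrix $A=(\alpha_k/\sigma_n)_{k\leq n}$ is called the \emph{admissible matrix} of the weight. It defines a density in the sense of Freedman and Sember \cite{FS}.

\begin{definition}
The \emph{lower $A$-density} of a set $E\subset\N$ is
\[
\dl_A(E)=\liminf_{n\to\infty}\frac{\alpha(E\cap[1,n])}{\sigma_n}.
\]
\end{definition}

Let $X$ and $Y$ be Fr\'echet spaces. On each of them, $\|\cdot\|$ stands for the distance to $0$ in a complete translation-invariant metric defining the topology. An \emph{operator} is a continuous linear map. Given operators $T_n:X\to Y$, a vector $x\in X$ and a set $U\subset Y$, the corresponding return set is $N(x,U)=\{n\in\N:T_nx\in U\}$.

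\begin{definition}
A vector $x\in X$ is \emph{$A$-frequently universal} for $(T_n)$ if $\dl_A(N(x,U))>0$ for all non-empty open sets $U\subset Y$. When there is such a vector, the sequence $(T_n)$ is also called $A$-frequently universal. If $Y=X$ and $T_n=T^n$, one says that $x$ and $T$ are \emph{$A$-frequently hypercyclic}.
\end{definition}

The constant weight gives the usual notions of frequent universality and frequent hypercyclicity. The standard sufficient condition for these was found by Bayart and Grivaux \cite{BG} for iterates, and by Bonilla and Grosse-Erdmann \cite{BGE} in general. We use only its hypotheses, which we now recall. Series $\sum_n z_{k,n}$ are said to converge \emph{unconditionally, uniformly in $k$}, if for each $\varepsilon>0$ there is $N$ such that $\|\sum_{n\in F}z_{k,n}\|\leq\varepsilon$ for all $k$ and all finite sets $F\subset\{N,N+1,\dots\}$. Finite sums are completed by zeros.

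\begin{definition}\label{def:crit}
Let $Y$ be separable. A sequence of operators\footnote{The statements in \cite{EM2} say ``continuous mappings''. Linearity is understood there, and it is needed. Take $X=Y=Y_0=\R$, a homeomorphism $S_n$ of $\R$ onto $(2^{-n},2^{1-n})$, and a continuous $T_n$ vanishing off this interval with $T_nS_ny=y$ for $|y|\leq n$. Then (C1)--(C4) hold, but each sequence $(T_nx)$ has at most one non-zero term.} $T_n:X\to Y$ satisfies the \emph{frequent universality criterion} if one can find a dense set $Y_0\subset Y$ and maps $S_n:Y_0\to X$, $n\in\N$, such that, for each $y\in Y_0$,
\begin{itemize}
\item[(C1)] $\sum_{n=1}^{k-1}T_kS_{k-n}y$ converges unconditionally, uniformly in $k\in\N$;
\item[(C2)] $\sum_{n\geq1}T_kS_{k+n}y$ converges unconditionally, uniformly in $k\in\N$;
\item[(C3)] $\sum_{n\geq1}S_ny$ converges unconditionally;
\item[(C4)] $T_nS_ny\to y$ as $n\to\infty$.
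\end{itemize}
\end{definition}

Ernst and Mouze \cite{EM1,EM2} asked for which matrices $A$ these conditions force $A$-frequent universality. With $\log^{(s)}$ denoting the $s$-th iterate of the logarithm, the relevant matrices are given by the following weights, the formulas being required for large $k$ only:
\begin{enumerate}
\item $A_1$, with $\alpha_k=e^k$;
\item $\widetilde D_s$, with $\alpha_k=e^{k/\log^{(s)}(k)}$, for $s\geq1$ (the matrix $\widetilde D_1$ is called $B_1$ in \cite{EM2});
\item $A_h$, with $\alpha_k=e^{k/h(\log k)}$, where $h$ is a function increasing to infinity.
\end{enumerate}
Their main theorem \cite[Theorem 3.9]{EM2} states that the criterion implies $\widetilde D_s$-frequent universality for all $s\geq1$. They extend it to $A_h$ under smoothness and growth conditions on $h$ \cite[Remark 3.10]{EM2}, and they show that no operator is $A_1$-frequently hypercyclic. Their proof constructs a sequence of integers $(n_k)$ from binary expansions, finds an exact formula for $n_k$ through a series of lemmas, and then estimates the weighted sums along this sequence. The same remark reports an ergodic argument of Grivaux, limited to the iterates of one operator, which rests on two earlier theorems, among them that of Murillo-Arcila and Peris \cite{MP}. Later, Charpentier, Ernst, Mestiri and Mouze \cite[Section 4]{CEMM} showed that one vector can serve for all $s$.

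We prove that the criterion implies $A$-frequent universality as soon as
\begin{equation}\label{eq:small}
\alpha_n/\sigma_n\longrightarrow0\qquad(n\to\infty).
\end{equation}
This covers all the matrices $\widetilde D_s$ and $A_h$, with no further condition on $h$. The proof needs no formula for the return times, no asymptotic formula for $\sigma_n$ and no ergodic theory. We cut $\N$ into blocks on which $\sigma_n$ doubles, so that each block carries about half of the weight accumulated at its end. We then share the blocks periodically among the vectors to be approximated, and keep the heaviest residue class in each block.

The idea of sharing geometrically growing intervals along sets with bounded gaps, and of thinning them with arithmetic progressions, is due to Bayart and Ruzsa \cite{BR}. It is also used in \cite[Section 4]{EM2}, for the logarithmic density, and in \cite[Lemma 2.2]{CEMM}, for the natural density. The latter is the closest result to our Lemma \ref{lem:sets}. Its sets have gaps proportional to their position, and hence have lower $\widetilde D_s$-density zero. What we add is to measure the intervals by $\sigma_n$ instead of $n$, and to let the weight choose the residue class. The passage from separated sets to a universal vector is the classical one \cite{BG,BGE,BM}, and we write it out in full.

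Section \ref{sec:sets} contains the construction of the sets, and Section \ref{sec:main} deduces the theorem. Section \ref{sec:further}, which is not needed for the theorem, recovers the common vector of \cite{CEMM} and the optimality statement. The weighted shift built in \cite[Section 4]{EM2} concerns a separate question and is not discussed here.

\section{Construction of separated sets}\label{sec:sets}

In this section all intervals are intervals of integers, and $(a,b]$ is empty when $b\leq a$.

\begin{lemma}\label{lem:sets}
Let $A$ be an admissible matrix satisfying \eqref{eq:small}, and let $(N_p)_{p\geq1}$ be positive integers. There are pairwise disjoint sets $E_p\subset\N$, $p\geq1$, such that for all $p,q\geq1$:
\begin{itemize}
\item[(a)] every $n\in E_p$ satisfies $n\geq N_p$;
\item[(b)] $|n-m|\geq\max(N_p,N_q)$ whenever $n\in E_p$, $m\in E_q$ and $n\neq m$;
\item[(c)] $\dl_A(E_p)>0$.
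\end{itemize}
\end{lemma}

\begin{proof}
For $j\geq1$, let $m_j$ be the largest integer $n\geq0$ with $\sigma_n\leq2^j$. The sequence $(m_j)$ is non-decreasing and tends to infinity. We have $\sigma_{m_j}\leq2^j<\sigma_{m_j+1}$, and \eqref{eq:small} says that $\sigma_{n-1}/\sigma_n\to1$. Hence, for each fixed $c\in\Z$,
\begin{equation}\label{eq:double}
\sigma_{m_j+c}\sim2^j\qquad(j\to\infty).
\end{equation}

Let $P_p$ be the set of positive odd multiples of $2^{p-1}$. These sets are pairwise disjoint, and $P_p$ is an arithmetic progression with difference $2^p$. For $j\in P_p$, shorten the block $(m_j,m_{j+1}]$ to
\[
I_j=(m_j+N_p,\ m_{j+1}-N_p].
\]
Split $I_j$ into its $N_p$ residue classes modulo $N_p$, and let $F_j$ be one of largest weight, so that $\alpha(F_j)\geq\alpha(I_j)/N_p$. We set
\[
E_p=\bigcup_{j\in P_p}F_j.
\]

The blocks are pairwise disjoint, hence so are the sets $E_p$. If $n\in E_p$, the whole interval $[n-N_p,n+N_p]$ lies in the block containing $n$. This gives (a), and it gives (b) for two points in different blocks. If $n$ and $m$ lie in the same block, then $p=q$ and $n\equiv m \pmod{N_p}$, so (b) holds as well.

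To prove (c), fix $p$. By \eqref{eq:double}, as $j\to\infty$ in $P_p$,
\[
\alpha(I_j)\geq\sigma_{m_{j+1}-N_p}-\sigma_{m_j+N_p}=(1+o(1))\,2^j.
\]
For large $n$, let $j$ be the largest element of $P_p$ with $m_{j+1}\leq n$; it tends to infinity with $n$. Then $F_j\subset E_p\cap[1,n]$. Since $j+2^p$ also belongs to $P_p$, we have $n<m_{j+2^p+1}$, and so $\sigma_n\leq2^{j+2^p+1}$. Therefore
\[
\frac{\alpha(E_p\cap[1,n])}{\sigma_n}\geq\frac{\alpha(I_j)}{N_p\,2^{j+2^p+1}}\geq\frac{1+o(1)}{N_p\,2^{2^p+1}}.\qedhere
\]
\end{proof}

\section{The criterion and weighted densities}\label{sec:main}

We first check that the weights of the introduction fall under Lemma \ref{lem:sets}.

\begin{lemma}\label{lem:weights}
Condition \eqref{eq:small} holds for every eventually positive weight with $\limsup_k\alpha_{k+1}/\alpha_k\leq1$. In particular, it holds if $\alpha_k=e^{k/g(k)}$ for large $k$, where $g$ is eventually non-decreasing and tends to infinity.
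\end{lemma}

\begin{proof}
For each fixed $i\geq0$ we have $\liminf_n\alpha_{n-i}/\alpha_n\geq1$. Summing over $0\leq i<L$ gives $\liminf_n\sigma_n/\alpha_n\geq L$, and $L$ is arbitrary. In the particular case, $g(k+1)\geq g(k)>0$ for large $k$, so that $\alpha_{k+1}/\alpha_k\leq e^{1/g(k)}\to1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be Fr\'echet spaces, with $Y$ separable, and let $T_n:X\to Y$, $n\in\N$, be operators satisfying the frequent universality criterion. Then $(T_n)$ is $A$-frequently universal for every admissible matrix $A$ such that $\alpha_n/\sigma_n\to0$.

In particular, $(T_n)$ is $\widetilde D_s$-frequently universal for every $s\geq1$, and $A_h$-frequently universal for every function $h$ increasing to infinity.
\end{theorem}

\begin{proof}
Take a sequence $(y_p)_{p\geq1}$ in $Y_0$ which is dense in $Y$ and takes each of its values infinitely often. By (C1)--(C4), for each $p$ there is $N_p\in\N$ such that, for all $k\in\N$, all $q\leq p$ and all finite sets $F\subset\N$,
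\begin{align}
\Big\|\sum_{m\in F}T_kS_my_q\Big\|&\leq4^{-p}&&\text{if $|m-k|\geq N_p$ for all $m\in F$},\label{eq:cross}\\
\Big\|\sum_{m\in F}S_my_p\Big\|&\leq4^{-p}&&\text{if $m\geq N_p$ for all $m\in F$},\label{eq:tail}\\
\|T_kS_ky_p-y_p\|&\leq4^{-p}&&\text{if $k\geq N_p$}.\label{eq:diag}
\end{align}
For \eqref{eq:cross}, apply (C1) to the terms with $m<k$ and (C2) to those with $m>k$.

Let $(E_p)$ be the sets given by Lemma \ref{lem:sets}, and put
\[
x=\sum_{q\geq1}\ \sum_{m\in E_q}S_my_q.
\]
The $q$-th inner series converges by (C3). By (a) and \eqref{eq:tail}, its sum is at distance at most $4^{-q}$ from $0$. So the outer series converges too.

Let $k\in E_p$. Since $T_k$ is linear and continuous, and $k$ belongs to no other $E_q$,
\[
T_kx-y_p=(T_kS_ky_p-y_p)+\sum_{q\geq1}\ \sum_{m\in E_q\setminus\{k\}}T_kS_my_q.
\]
By (b), we can apply \eqref{eq:cross}, with $\max(p,q)$ in place of $p$, to the partial sums of the $q$-th inner series. This bounds that series by $4^{-\max(p,q)}\leq2^{-p-q}$. Together with (a) and \eqref{eq:diag}, we obtain
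\[
\|T_kx-y_p\|\leq4^{-p}+\sum_{q\geq1}2^{-p-q}<2^{1-p}\qquad(k\in E_p).
\]
By the choice of $(y_p)$, a non-empty open set $U\subset Y$ contains the ball of centre $y_p$ and radius $2^{1-p}$ for some $p$. Then $E_p\subset N(x,U)$, and (c) gives $\dl_A(N(x,U))>0$.

The last assertion follows from Lemma \ref{lem:weights}, with $g=\log^{(s)}$ and $g=h\circ\log$.
\end{proof}

\begin{remark}
Local convexity was not used, so the theorem holds for $F$-spaces. Note also that its first assertion does not require the weight to be monotone, or even positive.
\end{remark}

\section{Further results}\label{sec:further}

Since Theorem \ref{thm:main} allows weights growing faster than those of all the matrices $\widetilde D_s$, it gives the following result of \cite{CEMM}. The comparison of densities in the proof is the usual one, as in \cite[Lemma 2.8]{EM1}.

\begin{proposition}
Under the hypotheses of Theorem \ref{thm:main}, there is a vector $x\in X$ which is $\widetilde D_s$-frequently universal for all $s\geq1$ at once.
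\end{proposition}

\begin{proof}
Choose integers $k_1<k_2<\cdots$ such that $\log^{(s)}(k)\geq r$ whenever $s\leq r$ and $k\geq k_r$. Let $G(k)=r$ for $k_r\leq k<k_{r+1}$, and $G(k)=1$ for $k<k_1$. Then $G(k)\to\infty$, and $G(k)\leq\log^{(s)}(k)$ for $k\geq k_s$. Let $B$ be the admissible matrix of the weight defined by $\beta_1=1$ and $\beta_{k+1}=e^{1/G(k)}\beta_k$. Lemma \ref{lem:weights} and Theorem \ref{thm:main} provide a $B$-frequently universal vector. It remains to show that $\dl_B\leq\dl_{\widetilde D_s}$ for each $s$.

Let $(\alpha_k)$ be the weight of $\widetilde D_s$. For large $k$ we have $\alpha_{k+1}/\alpha_k\leq e^{1/\log^{(s)}(k)}\leq\beta_{k+1}/\beta_k$, so $t_k=\alpha_k/\beta_k$ is eventually non-increasing. If $c<\dl_B(E)$, then $u_n=\sum_{k\leq n}\beta_k(\mathbf 1_E(k)-c)$ is non-negative for large $n$. Summation by parts shows that
\[
\alpha(E\cap[1,n])-c\,\sigma_n=t_nu_n+\sum_{k<n}(t_k-t_{k+1})u_k
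\]
is bounded below. Dividing by $\sigma_n$ gives $\dl_{\widetilde D_s}(E)\geq c$.
\end{proof}

Finally, the limit $0$ in \eqref{eq:small} cannot be replaced by a positive one. The argument is that of \cite[Proposition 3.11]{EM2}, which treats the matrix $A_1$, for which $\alpha_n/\sigma_n\to1-e^{-1}$.

\begin{proposition}
If $\liminf_n\alpha_n/\sigma_n>0$, then no operator $T$ on a Fr\'echet space $X\neq\{0\}$ is $A$-frequently hypercyclic.
\end{proposition}

\begin{proof}
There is $\theta\in(0,1)$ such that $\sigma_{n-1}\leq\theta\sigma_n$ for large $n$. Choose disjoint non-empty open sets $U$ and $W$ with $0\in W$, and suppose that $x$ is $A$-frequently hypercyclic for $T$. For $L\geq1$, the set $V=\bigcap_{i=1}^LT^{-i}(W)$ is an open neighbourhood of $0$, so $N(x,V)$ is infinite. For each $n\in N(x,V)$, the set $N(x,U)$ misses $(n,n+L]$. Hence
\[
\dl_A(N(x,U))\leq\limsup_{n\to\infty}\frac{\sigma_n}{\sigma_{n+L}}\leq\theta^L.
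\]
Letting $L\to\infty$ gives $\dl_A(N(x,U))=0$, a contradiction.
\end{proof}

Thus, if $X\neq\{0\}$, the iterates of $T$ satisfy the criterion and $\alpha_n/\sigma_n$ converges, then $T$ is $A$-frequently hypercyclic if and only if the limit is zero.

\end{document}
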